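\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\OSp}{OSp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\title[Super Ptolemy Relations and Torsion Polynomials]{Super Ptolemy Relations, Torsion Polynomials, and Signed Dimer Covers}
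\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Garoufalidis and Yoon that the normalized determinant of the odd super Ptolemy relations of an ideally triangulated $3$-manifold equals its $\C^2$-torsion polynomial. This was previously known for layered triangulations of fibered manifolds. It follows that the hyperbolic torsion polynomial of a knot is a signed enumeration of dimer covers. We also give a determinant formula for the torsion polynomial of every symmetric power of $\C^2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

R. Penner and A. Zeitlin \cite{PZ} gave coordinates on the decorated super Teichm\"uller space of a triangulated surface: an even $\lambda$-length for each arc and an odd $\mu$-invariant for each triangle. For polygons, G. Musiker, N. Ovenhouse, and S. Zhang expanded super $\lambda$-lengths in these coordinates, using double dimer covers \cite{MOZa} and $\OSp(1|2)$ holonomy matrices \cite{MOZb}. Musiker \cite{Mus} then treated the once-punctured torus and certain annuli. His method is to work in the universal cover, where every triangle has its own odd variable and the local holonomy formulas apply, and to identify the odd variables only at the end. The outcome is a signed count of dimer covers. Here we work one dimension higher, to settle a conjecture about $3$-manifolds, and obtain a similar signed count.

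A flip of a diagonal can be viewed as an ideal tetrahedron, so the super Ptolemy relations make sense on an ideally triangulated $3$-manifold $M$. They were worked out by S. Garoufalidis and S. Yoon \cite{GY}. The odd relations form a square linear system, whose normalized determinant is called the \emph{$1$-loop polynomial}. Garoufalidis and Yoon conjectured that it equals the torsion polynomial of the underlying representation $\rho\colon\pi_1M\to\SL_2(\C)$. For a hyperbolic knot and a lift of its holonomy, the latter is the hyperbolic torsion polynomial of N. Dunfield, S. Friedl, and N. Jackson \cite{DFJ}. Dunfield, Garoufalidis, and Yoon \cite{DGY} proved the conjecture for layered triangulations of fibered manifolds, and checked it numerically for thousands of non-fibered ones.

Our main result (Theorem \ref{thm:main}) proves the conjecture for every ideal triangulation. The manifold need not be fibered or hyperbolic, and it may have any number of cusps. As a consequence, the torsion polynomial is a signed sum of Laurent monomials in the $\lambda$-lengths, indexed by dimer covers.

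In a second direction, we obtain a determinant formula for the torsion polynomial of $\Sym^{n-1}\rho$ for every $n\geq2$ (Theorems \ref{thm:main} and \ref{thm:odd}). The adjoint case $n=3$ has a longer history. The $1$-loop conjecture of T. Dimofte and Garoufalidis \cite{DG} was recently proved by S. Ming and B. Wu \cite{MW}, and its polynomial version was studied in \cite{GYnz,Yoon,DGY}. Our formula for $n=3$ is that polynomial version in Ptolemy coordinates. In view of \cite{MW}, we claim novelty only for $n\neq3$.

The proof compares $M$ with its boundary tori. In the adjoint case such a comparison goes back to R. Siejakowski \cite{Sie}. Our observation is that the odd variable of a triangle is a linear relation among the three vectors at its vertices. The odd super Ptolemy relations then describe exactly the kernel of the comparison map. For higher symmetric powers the residue theorem supplies the relations, and the local computation is in the style of Cayley's formula for resultants \cite{GKZ}.

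Section \ref{sec:prelim} recalls the two polynomials and states the conjecture. Section \ref{sec:app} gives our matrix and combinatorial formulas, and Section \ref{sec:proof} proves them. Odd $n$ is treated in Section \ref{sec:odd}, and Section \ref{sec:open} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

Let $M$ be a compact, connected, oriented $3$-manifold whose boundary is a nonempty union of tori, and let $\T$ be an ideal triangulation of $M$ with $N$ tetrahedra. Then $\T$ has $2N$ faces and $N$ edges. We fix a representation $\rho\colon\pi=\pi_1M\to\SL_2(\C)$ and a nonzero homomorphism $\alpha\colon\pi\to\Z$, and we set $\F=\C(t)$.

Let $\widetilde\T$ be the lift of $\T$ to the universal cover $\widetilde M$. Its ideal vertices are the components of $\partial\widetilde M$. By a \emph{simplex} we mean an edge, face, or tetrahedron, so that $\pi$ acts freely on the simplices of $\widetilde\T$. We choose once and for all a lift of each simplex of $\T$, with an ordering of its vertices. Inside a given simplex, we name edges and faces by their vertices.

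\begin{definition}\label{def:dec}
Let $G\subset\C^*$ be a subgroup containing $-1$. A \emph{decoration} of $\rho$ assigns a vector $v_i\in\C^2$ to each ideal vertex $i$ of $\widetilde\T$, so that
\[
\rho(\gamma)v_i=\kappa(\gamma,i)\,v_{\gamma i}\quad\text{with }\kappa(\gamma,i)\in G,
\]
and so that the $\lambda$-length $c_{ij}=\det(v_i,v_j)$ is nonzero for every edge $ij$. The decoration is \emph{strict} if $\kappa=1$, and in that case we take $G=\{\pm1\}$. We write $\doteq$ for equality up to a factor in $G\,t^{\Z}$.
\end{definition}

Up to conjugation, strictly decorated representations are the same as \emph{Ptolemy assignments} \cite{GTZ}. These are the nowhere zero solutions on $\T$ of
\begin{equation}\label{eq:ptolemy}
c_{01}c_{23}-c_{02}c_{13}+c_{03}c_{12}=0 .
\end{equation}
If $M$ is hyperbolic and no edge of $\T$ is homotopic into $\partial M$, then every lift of the holonomy has a decoration with $G=\{\pm1\}$, given by the parabolic fixed points. Larger groups $G$ allow boundary holonomy that is not parabolic. From now on we fix a decoration.

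For an edge $e$ of $\T$, let $c_e$ be the $\lambda$-length of its chosen lift. For a simplex $\sigma$, let $\Pi_\sigma$ be the product of the $\lambda$-lengths of its edges. Equally many faces and tetrahedra are arranged around each edge, so the products over the faces and over the tetrahedra of $\T$ satisfy
\begin{equation}\label{eq:cancel}
\prod_f\Pi_f\doteq\prod_\Delta\Pi_\Delta .
\end{equation}

We next recall the odd relations. The flat $\OSp(1|2)$-connection of \cite{MOZb,Mus} assigns a unipotent matrix to each corner of a triangle. After the $\mu$-invariant $\theta$ is rescaled to remove square roots, the odd entry of this matrix is $\theta$ times the $\lambda$-length of the opposite side. In a tetrahedron $0123$, the three corners at a vertex form a contractible loop. Writing $\theta_j$ for the variable of the face opposite $j$, flatness gives the following \emph{face equations} \cite{GY}:
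\begin{align*}
E_0&=c_{23}\theta_1-c_{13}\theta_2+c_{12}\theta_3=0, &
E_1&=c_{23}\theta_0-c_{03}\theta_2+c_{02}\theta_3=0,\\
E_2&=c_{13}\theta_0-c_{03}\theta_1+c_{01}\theta_3=0, &
E_3&=c_{12}\theta_0-c_{02}\theta_1+c_{01}\theta_2=0.
\end{align*}
We regard $E_j$ as belonging to the face opposite $j$. These equations are linear, so the $\theta$'s may be treated as ordinary unknowns.

\begin{definition}\label{def:oneloop}
Give each unoriented face $f$ of $\widetilde\T$ an unknown $\theta_f$, and identify these by
\begin{equation}\label{eq:ident}
\theta_{\gamma f}=t^{\alpha(\gamma)}\Big(\prod_{i\in f}\kappa(\gamma,i)\Big)\theta_f .
\end{equation}
In each of the $N$ chosen tetrahedra $\Delta$, pick an edge $e_\Delta$ and keep the equations of the two faces containing it. Let $F_c(t)$ be the resulting $2N\times2N$ matrix. The \emph{$1$-loop polynomial} is
\[
\delta(t)=\frac{\det F_c(t)}{\prod_ec_e\ \prod_\Delta c_{e_\Delta}} .
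\]
\end{definition}

For a strict decoration this is the polynomial $\delta_{\T,c,2}(t)$ of \cite{GY}. In general, the factors $\kappa$ in \eqref{eq:ident} appear because the invariant $\theta_f$ of \cite{GY} is homogeneous of degree $-1$ in the decoration at each vertex of $f$.

We turn to torsion. A \emph{volume element} of a vector space is a nonzero element of its top exterior power, taken up to sign. A basis determines one. Consider a complex $X^1\xrightarrow{d}X^2\xrightarrow{d}X^3$ of spaces with volume elements, such that $\dim X^2=\dim X^1+\dim X^3$ and the second map has a right inverse $\beta$. Its \emph{torsion} is
\begin{equation}\label{eq:torsion}
\tau(X)=\det\big(X^1\oplus X^3\to X^2,\quad(x,y)\mapsto dx+\beta y\big).
\end{equation}
This does not depend on $\beta$, and it is nonzero exactly when $X$ is exact. We use two standard facts \cite{Tur}. First, torsion is multiplicative, up to sign, in short exact sequences of exact complexes with compatible volume elements. Second, the torsion of a finite cell complex with coefficients in a local system is invariant under subdivision and collapse, up to sign and determinants of holonomies.

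Let $S=\bigoplus S_m=\C[x,y]$ be the symmetric algebra of $\C^2$, so that each $v_i$ is a linear form. We give $S_m$ its monomial basis, and we put $S_m=0$ for $m<0$. For $n\geq2$, let $V=S_{n-1}^*$ with the dual basis. As a representation of $\SL_2(\C)$, it is isomorphic to $\Sym^{n-1}\C^2$.

For $q=1,2,3$, let $C^q$ be the space of alternating functions $\xi$ from the oriented $q$-simplices of $\widetilde\T$ to $V\otimes\F$ that satisfy
\begin{equation}\label{eq:equiv}
\xi_{\gamma\sigma}=t^{\alpha(\gamma)}\rho(\gamma)\,\xi_\sigma .
\end{equation}
The chosen lifts give it a basis. With the simplicial coboundary, $C^1\to C^2\to C^3$ is the twisted cellular chain complex of the spine dual to $\T$, onto which $M$ collapses. The cokernel of the second map is $H_0(M;V\otimes\F)$. This vanishes, since $t^{\alpha(\gamma)}\rho(\gamma)-1$ is invertible on $V\otimes\F$ when $\alpha(\gamma)\neq0$. The \emph{$\C^n$-torsion polynomial} is
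\[
\tau_n(t)=\tau(C).
\]
Up to a factor $\pm t^j$, it depends only on $(M,\rho,\alpha)$. Up to such a factor it is also unchanged by $t\mapsto t^{-1}$ \cite{FKK}, so the direction of the deck transformation is immaterial.

\begin{conj}[Garoufalidis--Yoon \cite{GY}]\label{conj:GY}
For every Ptolemy assignment on $\T$, the polynomials $\delta(t)$ and $\tau_2(t)$ agree up to a factor $\pm t^j$.
\end{conj}

\section{Application to Torsion Polynomials}\label{sec:app}

\subsection{Matrix Approach to Torsion Polynomials}

We first combine the four face equations of a tetrahedron into a single vector equation. In that form they extend to all even-dimensional symmetric powers.

Fix $k\geq1$. For a simplex $\sigma$ of $\widetilde\T$, put $D_\sigma=\prod_{i\in\sigma}v_i^k\in S$. Let $\cS^q(m)$ be the space of alternating functions $\Theta$ from the oriented $q$-simplices of $\widetilde\T$ to $S_m\otimes\F$ such that the rational functions $\Theta_\sigma/D_\sigma$ satisfy \eqref{eq:equiv}. The chosen lifts and the monomials give it a basis.

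\begin{definition}\label{def:Phi}
The map $\Phi_{2k}\colon\cS^2(k-1)\to\cS^3(2k-1)$ is given on each tetrahedron by
\[
(\Phi_{2k}\Theta)_{0123}=v_0^k\,\Theta_{123}-v_1^k\,\Theta_{023}+v_2^k\,\Theta_{013}-v_3^k\,\Theta_{012}.
\]
\end{definition}

After division by $D_{0123}$, the right side is the coboundary of $\Theta_f/D_f$. Hence $\Phi_{2k}$ is well defined. Its matrix is square of size $2kN$.

\begin{prop}\label{prop:compare}
We have $\delta(t)\doteq\det\Phi_2\big/\prod_ec_e$.
\end{prop}

\begin{proof}
Substitute $\Theta_{ijl}=c_{ij}c_{jl}c_{li}\,\theta_{ijl}$. This is alternating. Since $c_{\gamma i,\gamma j}=c_{ij}/(\kappa(\gamma,i)\kappa(\gamma,j))$, the rule \eqref{eq:ident} says exactly that $\Theta\in\cS^2(0)$. The substitution has determinant $\pm\prod_f\Pi_f$.

Write $\varphi=(\Phi_2\Theta)_{0123}$. Then
\[
\det(v_3,\varphi)=c_{30}\Theta_{123}-c_{31}\Theta_{023}+c_{32}\Theta_{013}=c_{03}c_{13}c_{23}\,E_3,
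\]
and in the same way $\det(v_i,\varphi)=\pm E_i\prod_{j\neq i}c_{ij}$ for each $i$. Suppose $e_\Delta=01$; the other cases are symmetric. We then keep $E_2$ and $E_3$, and the linear map $\varphi\mapsto(E_2,E_3)$ has determinant
\[
\pm\frac{c_{23}}{(c_{02}c_{12}c_{23})(c_{03}c_{13}c_{23})}=\pm\frac{c_{01}}{\Pi_\Delta}.
\]
Therefore $\det F_c(t)=\pm\det\Phi_2\cdot\prod_f\Pi_f\cdot\prod_\Delta(c_{e_\Delta}/\Pi_\Delta)$. Now apply \eqref{eq:cancel}.
\end{proof}

\begin{example}\label{ex:fig8}
Let $\zeta=e^{i\pi/3}$. A lift of the holonomy of the figure-eight knot sends two meridians to $a=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $b=\left(\begin{smallmatrix}1&0\\ \zeta&1\end{smallmatrix}\right)$. The two tetrahedra of the standard triangulation lift to $0123$ and $0124$, with
\[
v_0=(1,0),\quad v_1=(0,\zeta^2),\quad v_2=(\zeta^2,\zeta^2),\quad v_3=(\zeta^2,\zeta),\quad v_4=(1,\zeta).
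\]
They share the face $012$. The other three face pairings, and the identifications that they induce, are
\begin{align*}
b&\colon(v_0,v_1,v_3)\mapsto(v_4,v_1,v_2), & \Theta_{124}&=t\,\Theta_{013},\\
aba^{-1}&\colon(v_1,v_2,v_3)\mapsto(v_4,v_2,-v_0), & \Theta_{024}&=t\,\Theta_{123},\\
ba^{-1}&\colon(v_0,v_2,v_3)\mapsto(v_4,v_1,-v_0), & \Theta_{014}&=\Theta_{023}.
\end{align*}
In the unknowns $\Theta_{123},\Theta_{023},\Theta_{013},\Theta_{012}$, with each $v_i$ written as a column, we get
\[
\det\Phi_2=\det\begin{bmatrix}v_0&-v_1&v_2&-v_3\\-tv_1&v_2&tv_0&-v_4\end{bmatrix}=t^2-4t+1 .
\]
The two edges of $\T$ are represented by $01$ and $13$, and $c_{01}c_{13}=-1$. We recover the known hyperbolic torsion polynomial of this knot.
\end{example}

\subsection{Combinatorial Approach to Torsion Polynomials}

For the combinatorial formula we take $G=\{\pm1\}$. Let $\Gamma$ be the bipartite graph whose vertices are the tetrahedra and the faces of $\T$. It has one edge $(\Delta,j)$ for each of the four sides of each tetrahedron, joining $\Delta$ to its face $f(\Delta,j)$ opposite the vertex $j$. Thus $\Gamma$ is the dual graph of $\T$ with every edge subdivided.

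\begin{definition}\label{def:cover}
A \emph{mixed dimer cover} is a set $\omega$ of edges of $\Gamma$ that covers every tetrahedron twice and every face once. If $\omega$ contains $(\Delta,i)$ and $(\Delta,j)$ with $i<j$, we call $ij$ the \emph{marked edge} of $\Delta$. For an edge $e$ of $\T$, let $\nu_e(\omega)$ be the number of tetrahedra whose marked edge is $e$.
\end{definition}

Direct the dual edge through each face away from the side that $\omega$ uses. Every tetrahedron then has two outgoing and two incoming dual edges, so together these edges form a $1$-cycle, with class $[\omega]\in H_1(M;\Z)$. The marked edge is the one shared by the two incoming faces. It follows that the direction of the dual edges reverses exactly $2\nu_e(\omega)$ times around $e$. Such orientations are the pre-branchings of S. Baseilhac and R. Benedetti \cite{BB}. Those with every $\nu_e=1$ are the taut structures of M. Lackenby \cite{Lac}. An Euler circuit of the dual graph gives one cover $\omega_0$, which we use as a reference.

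As in \cite{Mus}, signs arise from identifying the odd variables and putting them in order. Number the tetrahedra and the faces of $\T$. In the chosen lift of $\Delta$, let $\hat\jmath$ be the face opposite $j$, with its vertices in increasing order, and write
\begin{equation}\label{eq:signs}
(-1)^j\,\Theta_{\hat\jmath}=\varepsilon_{\Delta,j}\,t^{a_{\Delta,j}}\,\Theta_{f(\Delta,j)},\qquad\varepsilon_{\Delta,j}=\pm1 .
\end{equation}
Here the last factor is the value of $\Theta$ on the chosen lift of $f(\Delta,j)$.

\begin{definition}\label{def:sign}
Given $\omega$, list the faces $f(\Delta,i),f(\Delta,j)$ for each tetrahedron in turn, where $ij$ is the marked edge of $\Delta$. This list is a permutation of the faces of $\T$. We define $\sgn(\omega)$ to be its sign multiplied by $\prod_\Delta\varepsilon_{\Delta,i}\,\varepsilon_{\Delta,j}\,(c_{ij}/c_e)$, where $e$ is the edge of $\T$ below $ij$.
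\end{definition}

We can now state our main result.

\begin{theorem}\label{thm:main}
For every ideal triangulation, every decorated representation, and every $k\geq1$,
\begin{equation}\label{eq:main}
\tau_{2k}(t)\doteq\frac{\det\Phi_{2k}}{\prod_ec_e^{\,k^2}} .
\end{equation}
In particular $\delta(t)\doteq\tau_2(t)$, so Conjecture \ref{conj:GY} holds. If $G=\{\pm1\}$, then
\begin{equation}\label{eq:dimer}
\tau_2(t)\doteq\sum_\omega\sgn(\omega)\;t^{\frac12\alpha([\omega]-[\omega_0])}\prod_ec_e^{\,\nu_e(\omega)-1},
\end{equation}
where the sum is over all mixed dimer covers of $\Gamma$.
\end{theorem}

\begin{example}
In Example \ref{ex:fig8}, a mixed dimer cover gives two of the four columns to the first tetrahedron and the other two to the second. The choices $12,13,14,23,24,34$ contribute $-t,\ 1,\ -t,\ -t,\ t^2,\ -t$ to $\det\Phi_2$, respectively. All six covers are taut structures.
\end{example}

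\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We prove three lemmas for an arbitrary $n\geq2$, with $k=\lfloor n/2\rfloor$, since Section \ref{sec:odd} will need them as well. The first concerns a single simplex of the universal cover.

For an ideal vertex $i$, let $L_i\subset V$ consist of the functionals that vanish on the multiples of $v_i^k$. Choose $w_i$ with $\det(v_i,w_i)=1$, and give $L_i$ the basis dual to the $k$ forms $v_i^aw_i^{n-1-a}$ with $0\leq a<k$. Another choice of $w_i$ changes this basis by a unipotent matrix, so the volume element depends only on $v_i$. For a simplex $\sigma$ with $m$ vertices, put
\[
B_\sigma=\bigoplus_{i\in\sigma}L_i ,
\]
and let $s\colon B_\sigma\to V$ be the sum of the inclusions. We give $B_\sigma$ the \emph{normalized} volume element, which is $\Pi_\sigma^{-k^2}$ times the product of the volume elements of the $L_i$.

Let $\Omega=y\,dx-x\,dy$, which is $\SL_2(\C)$-invariant. If $R$ is a homogeneous rational function of degree $-2$, then $R\,\Omega$ is a meromorphic $1$-form on the projective line. We write $\Res_i$ for the residue at the zero of $v_i$. Define
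\[
r_\sigma\colon S_{mk-n-1}\to B_\sigma,\qquad r_\sigma(\Theta)_i(P)=\Res_i\frac{P\,\Theta}{D_\sigma}\,\Omega\quad\text{for }P\in S_{n-1}.
\]
The $i$th component does lie in $L_i$, because no two of the vectors at the vertices of $\sigma$ are proportional.

\begin{lemma}\label{lem:local}
Let $\sigma$ be a simplex with $m$ vertices.
\begin{enumerate}
\item[(a)] If $mk\geq n$, then $0\to S_{mk-n-1}\xrightarrow{r_\sigma}B_\sigma\xrightarrow{s}V\to0$ is exact, with compatible volume elements.
\item[(b)] Otherwise $m=2$ and $n=2k+1$. For any $u\in V$ with $u(D_\sigma)=1$, the map $B_\sigma\oplus\C\to V$ given by $(\xi,\eta)\mapsto s\xi+\eta u$ has determinant $\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are invariant under $\SL_2(\C)$. They are also invariant under replacing one $v_i$ by $\lambda v_i$. Indeed, this multiplies the volume element of $L_i$ by $\lambda^{k(n-k)}$, and hence the normalized volume element of $B_\sigma$ by
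\[
\lambda^{k(n-k)-(m-1)k^2}=\lambda^{-k(mk-n)}.
\]
In (a), the map $r_\sigma$ is multiplied by $\lambda^{-k}$ and its source has dimension $mk-n$. In (b), the displayed factor is $\lambda^k$ and $u$ must be multiplied by $\lambda^{-k}$.

We may therefore take $v_i=x-z_iy$ and $w_i=y$, and set $y=1$. Then $c_{ij}=z_i-z_j$, $\Omega=dx$, and $D_\sigma$ is a monic polynomial of degree $mk$. Extend $r_\sigma$, by the same formula, to a map $r$ on all polynomials of degree less than $mk$. The coordinates of $r(\Theta)_i$ are the first $k$ Taylor coefficients at $z_i$ of
\[
\Theta\cdot\prod_{j\neq i}(x-z_j)^{-k},
\]
in reverse order. Taking the first $k$ Taylor coefficients of $\Theta$ at all the $z_i$ has the confluent Vandermonde determinant $\pm\Pi_\sigma^{k^2}$. The subsequent multiplications are triangular, with total determinant $\prod_i\prod_{j\neq i}(z_i-z_j)^{-k^2}=\pm\Pi_\sigma^{-2k^2}$. Thus $r(1),r(x),\dots,r(x^{mk-1})$ is a basis of $B_\sigma$ that represents the normalized volume element.

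Expanding at infinity gives
\[
\big(s\,r(x^b)\big)(x^a)=\sum_{i\in\sigma}\Res_i\frac{x^{a+b}\,dx}{D_\sigma}=\begin{cases}0&\text{if }a+b<mk-1,\\1&\text{if }a+b=mk-1.\end{cases}
\]
In case (a), it follows that $s$ kills $r(x^b)$ for $b<mk-n$. It sends the other $n$ basis vectors to a basis of $V$, by an antitriangular matrix with ones on the antidiagonal. This proves (a).

In case (b), evaluate $s\,r(1),\dots,s\,r(x^{2k-1}),u$ on the basis $1,x,\dots,x^{2k-1},D_\sigma$ of $S_{2k}$, which represents the standard volume element. The upper left $2k\times2k$ block is antitriangular as before, and the last column is $(0,\dots,0,1)$. This proves (b).
\end{proof}

We now identify these spaces under the deck group. Note that $\rho(\gamma)L_i=L_{\gamma i}$. Let $B^q$ be the space of alternating functions $\sigma\mapsto\xi_\sigma\in B_\sigma\otimes\F$ on oriented $q$-simplices that satisfy \eqref{eq:equiv}. Its volume element is the product of the normalized ones over the chosen lifts. We have $B_{\sigma'}\subset B_\sigma$ whenever $\sigma'\subset\sigma$, so the simplicial coboundary defines a complex $B^1\to B^2\to B^3$. Its terms have dimensions $2kN$, $6kN$, and $4kN$. The map $s\colon B\to C$ commutes with the coboundary, and by Lemma \ref{lem:local} it is injective on $B^1$.

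\begin{lemma}\label{lem:cusp}
One of the following holds.
\begin{enumerate}
\item[(i)] The complex $B$ is exact and $\tau(B)\doteq\prod_ec_e^{-k^2}$.
\item[(ii)] The map $B^2\to B^3$ is not onto, and $\tau(C)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A $q$-simplex containing the ideal vertex $i$ determines a $(q-1)$-cell of the link of $i$. The $L_i$-components of an element of $B^q$ therefore form a $(q-1)$-cochain on that link, and $d$ acts on them as the coboundary, up to an overall sign. Choose one vertex $i$ above each torus of $\partial M$. Then $B$ is the direct sum of the cochain complexes of these triangulated tori, with coefficients in $L_i\otimes\F$.

The stabilizer of $i$ multiplies $v_i$ by elements of $G$. It thus acts on $L_i\otimes\F$ by commuting triangular matrices, whose diagonal characters take values in $G\,t^\Z$.

Suppose first that all of these characters are nontrivial, on all of the tori. Let one of them take the values $g_1,g_2$ on generators of $\Z^2$. The one-vertex cell structure on the torus gives the complex
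\[
\F\xrightarrow{\ \left(\begin{smallmatrix}g_1-1\\ g_2-1\end{smallmatrix}\right)\ }\F^2\xrightarrow{\ (1-g_2,\ g_1-1)\ }\F,
\]
which is exact with torsion $\pm1$. By invariance under subdivision and multiplicativity, $B$ is exact, and its torsion with respect to the bases of the $L_i$ lies in $G\,t^\Z$. Translating cells back to the chosen lifts changes this only by a factor in $G\,t^\Z$. Finally, by \eqref{eq:torsion} and \eqref{eq:cancel}, normalizing the volume elements multiplies the torsion by
\[
\bigg(\frac{\prod_ec_e\ \prod_\Delta\Pi_\Delta}{\prod_f\Pi_f}\bigg)^{-k^2}\doteq\prod_ec_e^{-k^2}.
\]
This is case (i).

Suppose instead that some character is trivial. Its joint generalized eigenspace is a nonzero direct summand of $L_i\otimes\F$ on which $\Z^2$ acts unipotently. So $L_i\otimes\F$ has nonzero invariants and nonzero coinvariants, and both $H^0$ and $H^2$ of that torus are nonzero. The latter shows that $B^2\to B^3$ is not onto. The former gives a nonzero $\xi\in B^1$ with $d\xi=0$. Then $s\xi$ is a nonzero cocycle in $C^1$, so $\tau(C)=0$.
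\end{proof}

For $q=2,3$, let $K^q$ be the kernel of $s\colon B^q\to C^q$. Lemma \ref{lem:local}(a) shows that $s$ is onto in these degrees. The element $r_\sigma(\Theta)$ depends only on $\Theta/D_\sigma$, and does so equivariantly. Hence the maps $r_\sigma$ give isomorphisms
\begin{equation}\label{eq:K}
\cS^2(3k-n-1)\cong K^2,\qquad\cS^3(4k-n-1)\cong K^3 .
\end{equation}
With the volume elements that these carry over, $0\to K^q\to B^q\to C^q\to0$ has compatible volume elements. If $f$ is the face of $\Delta$ opposite $j$, then $\Theta/D_f=v_j^k\Theta/D_\Delta$ has no pole at the zero of $v_j$, so $r_f(\Theta)=r_\Delta(v_j^k\Theta)$. Thus $d\colon K^2\to K^3$ is given by
\begin{equation}\label{eq:dK}
(d\Theta)_{0123}=\sum_{j=0}^3(-1)^jv_j^k\,\Theta_{\hat\jmath}.
\end{equation}

\begin{lemma}\label{lem:det}
Let $U\subset C^1$ be a subspace with a volume element, such that the map $B^1\oplus U\to C^1$ given by $(\xi,u)\mapsto s\xi+u$ has determinant $\pm1$. Let $h\colon U\to B^2$ be linear with $s\,h(u)=du$. Define
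\[
\Phi\colon U\oplus K^2\to K^3,\qquad\Phi(u,\Theta)=d\big(h(u)+\Theta\big).
\]
Then $\tau_n(t)\doteq\det\Phi\big/\prod_ec_e^{\,k^2}$.
\end{lemma}

\begin{proof}
The image of $\Phi$ lies in $K^3$ because $s\,d\,h(u)=d\,du=0$. Its source and target have equal dimension because $B$ and $C$ both have Euler characteristic zero.

Consider first case (ii) of Lemma \ref{lem:cusp}. The map $sd=ds\colon B^2\to C^3$ is onto. If $\Phi$ were onto $K^3$, then $d\colon B^2\to B^3$ would be onto as well, which it is not. Hence $\det\Phi=0=\tau(C)$.

In case (i), choose a linear map $\beta\colon C^3\to B^2$ with $sd\beta=\mathrm{id}$. We compute in two ways the determinant of
\[
\Psi\colon B^1\oplus U\oplus K^2\oplus C^3\to B^2,\qquad(\xi,u,\Theta,z)\mapsto d\xi+h(u)+\Theta+\beta z .
\]

First, $\Psi$ is the identity on $K^2$. The induced map to $B^2/K^2=C^2$ is
\[
(\xi,u,z)\mapsto d(s\xi+u)+s\beta z .
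\]
Since $s\beta$ is a right inverse of $C^2\to C^3$, we get $\det\Psi=\pm\tau(C)$.

Second, $\Psi$ restricts to $d$ on $B^1$, and $d$ identifies $B^2/dB^1$ with $B^3$. By \eqref{eq:torsion}, $\det\Psi$ is $\pm\tau(B)$ times the determinant of
\[
U\oplus K^2\oplus C^3\to B^3,\qquad(u,\Theta,z)\mapsto\Phi(u,\Theta)+d\beta z .
\]
This map induces the identity from $C^3$ to $B^3/K^3=C^3$, so its determinant is $\pm\det\Phi$. Therefore $\tau(C)=\pm\tau(B)\det\Phi$, and Lemma \ref{lem:cusp} gives the value of $\tau(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n=2k$. Applied to edges, Lemma \ref{lem:local}(a) says that $s\colon B^1\to C^1$ has determinant $\pm1$. We may therefore take $U=0$ in Lemma \ref{lem:det}. By \eqref{eq:K} and \eqref{eq:dK}, the map $\Phi$ of that lemma is $\Phi_{2k}$. This proves \eqref{eq:main}, and Proposition \ref{prop:compare} then gives $\delta(t)\doteq\tau_2(t)$.

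It remains to expand $\det\Phi_2$ when $G=\{\pm1\}$. By \eqref{eq:signs}, the column of a face $f$ is a sum of two vectors, one for each edge $(\Delta,j)$ of $\Gamma$ at $f$. The vector for $(\Delta,j)$ equals $\varepsilon_{\Delta,j}t^{a_{\Delta,j}}v_j$ in the two rows of $\Delta$ and vanishes elsewhere. By multilinearity, the determinant is a sum over the ways to choose one edge of $\Gamma$ at each face. A term vanishes unless each tetrahedron receives exactly two columns, that is, unless the choice is a mixed dimer cover $\omega$. In that case the permutation of Definition \ref{def:sign} makes the matrix block diagonal, and the term equals
\[
\sgn(\omega)\,t^{a(\omega)}\prod_ec_e^{\,\nu_e(\omega)},\qquad a(\omega)=\sum_{(\Delta,j)\in\omega}a_{\Delta,j}.
\]
The class $\alpha$ is represented by the cocycle with value $a_{\Delta,j}-a_{\Delta',j'}$ on the dual edge directed from the side $(\Delta,j)$ to the side $(\Delta',j')$. Hence $\alpha([\omega])-2a(\omega)$ does not depend on $\omega$, and $a(\omega)-a(\omega_0)=\frac12\alpha([\omega]-[\omega_0])$. This proves \eqref{eq:dimer}.
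\end{proof}

\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}
\item Up to $\doteq$, the $1$-loop polynomial depends only on $(M,\rho,\alpha)$, and $\delta(t^{-1})\doteq\delta(t)$.
\item Let $\rho$ lift the holonomy of a hyperbolic knot of genus $g$ in $S^3$, and let $\alpha$ be the abelianization. Then $\delta(t)$ is nonzero at every root of unity, and its highest and lowest exponents differ by at most $4g-2$.
\item If $G=\{\pm1\}$, then $\tau_2(\pm1)\prod_ec_e$ lies in $2\,\Z[c_e:e\in\T]$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) holds for $\tau_2$, as recalled in Section \ref{sec:prelim}. Part (2) holds for $\tau_2$ by \cite[Theorems 1.1 and 1.3]{DFJ}. For (3), the complement of a mixed dimer cover is a different mixed dimer cover, with all dual edges reversed. The two have the same numbers $\nu_e$. At $t=\pm1$ their terms in \eqref{eq:dimer} therefore agree up to sign.
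\end{proof}

\begin{remark}
Garoufalidis and Yoon show that $\delta(1)$ vanishes exactly when the decorated representation has a nontrivial lift to $\OSp(1|2)$. They observe that their conjecture would give the same meaning to the vanishing of $\tau_2(1)$, and would compute $\tau_2$ from a triangulation. Theorem \ref{thm:main} thus completes their answers to Problems 1 and 2 of \cite{GY}.
\end{remark}

\section{Applications to Odd-Dimensional Representations}\label{sec:odd}

When $n=2k+1$, the two ends of an edge no longer span $V$. One extra unknown on each edge makes up the difference. Define
\[
\Phi_{2k+1}\colon\cS^1(0)\oplus\cS^2(k-2)\to\cS^3(2k-2)
\]
by
\[
\Phi_{2k+1}(\eta,\Theta)_{0123}=\sum_{ij}\eta_{ij}\,c_{lm}\,(v_lv_m)^{k-1}+\sum_{j=0}^3(-1)^jv_j^k\,\Theta_{\hat\jmath}.
\]
The first sum runs over the six edges of the tetrahedron, with $(i,j,l,m)$ an even permutation of $(0,1,2,3)$. The matrix is square of size $(2k-1)N$. The proof below shows in particular that the values lie in $\cS^3(2k-2)$.

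\begin{theorem}\label{thm:odd}
For every ideal triangulation, every decorated representation, and every $k\geq1$,
\[
\tau_{2k+1}(t)\doteq\frac{\det\Phi_{2k+1}}{\prod_ec_e^{\,k^2}} .
\]
\end{theorem}

\begin{proof}
For each edge $e$ of $\widetilde\T$, choose a vector $p_e\in\C^2$ that is proportional to none of the countably many $v_i$. Since $\pi$ acts freely on edges, we can arrange that $p_{\gamma e}=\rho(\gamma)p_e$. For $P\in S_{2k}$, the quotient $P/D_e$ is a rational function on the projective line. Let $u_e(P)$ be its value at the zero of $p_e$. Then $u_e\in V$ and $u_e(D_e)=1$.

The map $\eta\mapsto(\eta_eu_e)_e$ identifies $\cS^1(0)$ with a subspace $U\subset C^1$. By Lemma \ref{lem:local}(b), this subspace satisfies the hypothesis of Lemma \ref{lem:det}.

Let $f$ be a face containing $e$, with third vertex $l$. Define $u_{e,f}\in B_f$ by
\[
(u_{e,f})_i(P)=\Res_i\Big(\frac{P}{D_e}\,d\log\frac{v_l}{p_e}\Big),\qquad i\in f.
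\]
The only other pole of this form is the zero of $p_e$, where the residue is $-u_e(P)$. So $s(u_{e,f})=u_e$ by the residue theorem. We may therefore take
\[
h(\eta)_{012}=\eta_{12}\,u_{12,012}-\eta_{02}\,u_{02,012}+\eta_{01}\,u_{01,012}.
\]

The coefficient of $\eta_{01}$ in $(d\,h(\eta))_{0123}$ is $u_{01,013}-u_{01,012}$. In this difference the auxiliary vector cancels, and we are left with the residues of
\[
\frac{P}{D_{01}}\,d\log\frac{v_3}{v_2}=-\frac{P\,c_{23}}{D_{01}\,v_2v_3}\,\Omega=-\frac{P\,c_{23}\,(v_2v_3)^{k-1}}{D_{0123}}\,\Omega .
\]
The coefficient is thus $-r_{0123}\big(c_{23}(v_2v_3)^{k-1}\big)$. The other five coefficients follow by applying even permutations. Together with \eqref{eq:dK}, this shows that the map of Lemma \ref{lem:det} is $(\eta,\Theta)\mapsto\Phi_{2k+1}(-\eta,\Theta)$, and the theorem follows.
\end{proof}

\begin{example}
For $k=1$ there are no face unknowns, and $\Phi_3$ is the linearization of the Ptolemy relations \eqref{eq:ptolemy} on the infinite cyclic cover. This is the Jacobian by which Yoon \cite{Yoon} expressed the twisted $1$-loop invariant of \cite{GYnz}. In Example \ref{ex:fig8}, using the unknowns $\eta_{01}/c_{01}$ and $\eta_{13}/c_{13}$, we find
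\[
\tau_3(t)\doteq\det\begin{bmatrix}t-2\zeta&1+2\zeta^2t\\1-2\zeta t&t^2+2\zeta^2t\end{bmatrix}=(t-1)(t^2-5t+1).
\]
This is the known adjoint torsion polynomial of the figure-eight knot.
\end{example}

\begin{remark}
The proofs of Theorems \ref{thm:main} and \ref{thm:odd} apply without change to a nonzero homomorphism $\alpha\colon\pi\to\Z^r$. They then compute the multivariable torsion polynomials.
\end{remark}

\section{Open questions related to torsion polynomials}\label{sec:open}

The signs in \cite{Mus} are read off from an orientation that encodes a spin structure, whereas Definition \ref{def:sign} uses a permutation.

\begin{question}
For a lift of the holonomy of a hyperbolic manifold, is there a local rule for $\sgn(\omega)$ in terms of the corresponding spin structure?
\end{question}

Our combinatorial formula covers only $n=2$.

\begin{question}
Does $\det\Phi_{2k}$ have an expansion with explicit local weights, indexed by the multisets of edges of $\Gamma$ that cover every face $k$ times and every tetrahedron $2k$ times?
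\end{question}

Finally, any two mixed dimer covers differ by reversing directed cycles of the dual graph. Suppose that $\T$ has a taut structure on whose directed cycles $\alpha$ is positive. That structure then gives the only term of top degree in \eqref{eq:dimer}, and its coefficient is $\pm1$. Dunfield, Friedl, and Jackson conjectured that a hyperbolic knot in $S^3$ with monic hyperbolic torsion polynomial is fibered \cite{DFJ}. Our results do not decide this.

\begin{question}
For the holonomy of a non-fibered hyperbolic knot, can the coefficients of the covers that maximize $\alpha([\omega])$ in \eqref{eq:dimer} add up to $\pm1$?
\end{question}

\end{document}
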